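\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newcommand{\HH}{{\cal H}}
\newcommand{\VV}{{\cal V}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\hhh}{\vec{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ee}{\mathbf{e}}

\title{Minimum Euclidean Hausdorff Distance of Point Sets Under Translation:\\ From Exponent $3d/2$ to $5d/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We show that the minimum Euclidean Hausdorff distance under translation between two sets of $n$ points in $\R^d$ can be computed in $n^{5d/4+O(1)}$ time, for every constant $d$. The previous bound, near $n^{\up{3d/2}+1}$, was obtained by Chew, Dor, Efrat, and Kedem in the 1990s.

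The algorithm rests on a new combinatorial theorem: as a function of the translation, the distance has only $O(n^{\down{5(d+1)/4}})$ local minima. We prove that this bound is tight for every $d\ge4$ with $d\not\equiv3\pmod 4$, and within a factor of $n$ for the other $d\ge4$. For even $d\ge 4$ we determine the maximum number of local minima for all pairs of set sizes. The upper bound is a special case of a tight bound on the number of local minima of a convex function outside a union of convex polyhedra.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the Euclidean version of a basic problem in geometric pattern matching:

\begin{problem}\label{prob:haus}
\emph{($L_2$ Translational Hausdorff)}\ \
For sets $P,Q\subset\R^d$ with $|P|=n$ and $|Q|=m$, find a translation $v\in\R^d$ minimizing
$\hhh_2(P+v,Q):=\max_{p\in P}\min_{q\in Q}\|p+v-q\|_2$.
\end{problem}

The dimension $d$ is a constant throughout, and $\OO$ hides polylogarithmic factors. For $m=n$, Huttenlocher, Kedem, and Sharir~\cite{HKS93} solved the problem in time near $n^3$ in the plane and near $n^5$ in three dimensions. Chew, Dor, Efrat, and Kedem~\cite{CDEK99} obtained $O(n^{\up{3d/2}+1+\delta})$ time in higher dimensions, for any $\delta>0$. Later progress in higher dimensions concerns the $L_\infty$ metric. There, Chan~\cite{Chan23} lowered the exponent to $d$ and showed that this is conditionally optimal for combinatorial algorithms; Angrick et al.~\cite{ABGK26} examined unbalanced and discrete variants. Chan's paper closes by pointing to the much larger Euclidean bounds, which to our knowledge have not changed since~\cite{CDEK99}. See Bringmann and Nusser~\cite{BN21} for conditional lower bounds in the plane.

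The exponent $3d/2$ has a simple source. An optimal translation is determined by $d+1$ points of $P$ and their nearest neighbors in $Q$. There are about $n^{d+1}$ ways to choose the former, and for each choice the Upper Bound Theorem allows $m^{\up{d/2}}$ ways to choose the latter. Both factors are needed individually, and one might expect their product to be needed as well. Indeed, in $L_\infty$ the number of different optimal translations can be $\Theta(n^{\down{3d/2}})$~\cite{CDEK99}.

We show that the Euclidean problem behaves differently. Define
\[
\Phi_k(n,m)\ :=\ \sum_{j=1}^{k} n^{d+1-\up{j/2}}\,m^j .
\]
Our results are as follows (see also Table~\ref{tbl}).
\begin{itemize}
\item The function $v\mapsto\hhh_2(P+v,Q)$ has $O(\Phi_{\up{d/2}}(n,m))$ local minima. For $m=n$ this is $O(n^{\down{5(d+1)/4}})$.
\item For $d\ge3$, Problem~\ref{prob:haus} can be solved in $\OO((m+n)\,\Phi_{\up{d/2}}(n,m))$ expected time on the real RAM. For $m=n$ this is $\OO(n^{\down{5(d+1)/4}+1})$, an improvement for every $d\ge5$.
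\item For $d\ge4$, there can be $\Omega(\Phi_{\down{d/2}}(n,m))$ local minima, and even that many connected components of translations within a fixed distance. For $m=n$ this is $\Omega(n^{d+1+\down{d/4}})$.
\end{itemize}
The third result bounds combinatorial complexity, in the sense of Rucklidge's planar constructions~\cite{Ruck96}. It is not a lower bound on running time, but it shows that no algorithm that visits all local minima can improve the coefficient $5/4$.

\begin{table}[t]
\centering
\begin{tabular}{l|cccccccccccc}
dimension &$4$&$5$&$6$&$7$&$8$&$9$&$10$&$11$&$12$&$\cdots$&$20$\\\hline
previous time~\cite{CDEK99} &$7$&$9$&$10$&$12$&$13$&$15$&$16$&$18$&$19$&$\cdots$&$31$\\
new time &$7$&$8$&$9$&$11$&$12$&$13$&$14$&$16$&$17$&$\cdots$&$27$\\\hline
local minima, upper bound &$6$&$7$&$8$&$10$&$11$&$12$&$13$&$15$&$16$&$\cdots$&$26$\\
local minima, lower bound &$6$&$7$&$8$&$9$&$11$&$12$&$13$&$14$&$16$&$\cdots$&$26$
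\end{tabular}
\caption{Exponents of $n$ for Problem~\ref{prob:haus} when $m=n$. The last three rows are new.}\label{tbl}
\end{table}

\paragraph{Connection to unions of convex polyhedra.}
Our upper bounds hold for a more general problem:

\begin{problem}\label{prob:color}
\emph{(Smallest Color-Spanning Ball)}\ \
Given sets $Q_1,\ldots,Q_n\subset\R^d$ of at most $m$ points each, minimize
$f(v):=\max_{c}\min_{q\in Q_c}\|v-q\|_2^2$ over $v\in\R^d$.
\end{problem}

We call the indices $c$ \emph{colors}. Problem~\ref{prob:haus} is the case of the sets $Q-p$, $p\in P$. The undirected Hausdorff distance is covered too, by adding the sets $q-P$, $q\in Q$.

Put $D=d+1$. For $(v,z)\in\R^d\times\R$, let
\begin{equation}\label{eqn:lift}
F(v,z):=\|v\|^2-z,\qquad \ell_q(v,z):=2q\cdot v-\|q\|^2-z,
\end{equation}
so that $\|v-q\|^2=F(v,z)-\ell_q(v,z)$. Let $K_c$ be the open convex polyhedron on which $\ell_q<0$ for all $q\in Q_c$. Then $(v,z)$ lies outside $\bigcup_cK_c$ iff $F(v,z)\ge f(v)$. This standard lifting turns Problem~\ref{prob:color} into the following:

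\begin{problem}\label{prob:poly}
\emph{(Convex Minimization Outside Polyhedra)}\ \
Given a box $\Gamma\subset\R^D$, open convex polyhedra $K_1,\ldots,K_n$ with at most $m$ facets each, and a convex function $F$, minimize $F$ over $X:=\Gamma\setminus\bigcup_cK_c$.
\end{problem}

Two classical bounds apply to $X$. The complement of $n$ convex sets has $O(n^D)$ components, however many facets the sets have (Katona~\cite{Kat77}, Kovalev~\cite{Kov88}). An intersection of $O(1)$ of the polyhedra has $O(m^{\down{D/2}})$ faces (McMullen~\cite{McM70}). The first bound does not control local minima, since one component can contain many. The second must be summed over $n^D$ tuples of colors.

Our idea is to use the two bounds at different stages of an induction. Grow a sublevel set of $F$ in $X$ from a local minimum. It stays convex until it either fills a component of $X$ or touches a ridge of one of the polyhedra. In the first case we count components. In the second, the point of contact is a local minimum along the ridge, and we repeat the argument there. Each new ridge uses two dimensions but only one color. So after $D/4$ rounds at most $3D/4$ colors can be involved, and the Upper Bound Theorem gives about $n^{3D/4}m^{D/2}$.

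Comparing local minima with components and saddles is the usual pattern of Morse theory. Charging to features that involve fewer objects is familiar from work on unions of polyhedra and of cubes~\cite{AST97,BSTY98}. Our contribution is to carry out this charging for the minima of a convex function, where it needs no random sampling and is tight in all dimensions, and to reverse it efficiently in an algorithm.

\section{Counting Local Minima}\label{sec:count}

In this section, we bound the number of local minima in Problem~\ref{prob:poly}. Let $\rho=\down{D/2}=\up{d/2}$ and $\Phi=\Phi_\rho(n,m)$. Write $K_c=\{x:\ell(x)<0\mbox{ for all }\ell\in\HH_c\}$, where $\HH_c$ is a set of at most $m$ affine functions. Let $\overline K_c$ be defined by the corresponding weak inequalities. We assume \emph{general position}: among the hyperplanes $\{\ell=0\}$ and the facet hyperplanes of $\Gamma$, those through any one point have linearly independent normals. Of $F$ we need only that it is continuous and \emph{strictly quasiconvex}, meaning that
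\begin{equation}\label{eqn:quasi}
F(w)<\max\{F(a),F(b)\}\quad\mbox{for every $w$ in the open segment between distinct points $a,b$.}
\end{equation}
The function in~(\ref{eqn:lift}) qualifies, as it is strictly convex or strictly monotone on each line. By~(\ref{eqn:quasi}), a local minimum of $F$ on a convex set is its unique global minimum there.

\paragraph{Creases and critical points.}
A color $c$ is \emph{tight} at $x\in X$ if $\max_{\ell\in\HH_c}\ell(x)=0$. In that case let $A_c(x)$ be the set of functions in $\HH_c$ that vanish at $x$. The \emph{excess} of $x$ is
\[
e(x)\ :=\ \sum_{c\ \mathrm{tight\ at}\ x}(|A_c(x)|-1).
\]
By general position, at most $D-e(x)$ colors are tight at $x$. The colors with $|A_c(x)|\ge2$ are the \emph{crease colors} of $x$, and the equations $\ell=0$ for $\ell\in A_c(x)$, over these colors, are its \emph{crease equations}. The \emph{crease} $L(x)$ is the set of points that satisfy the crease equations and lie in $\overline K_c$ for all crease colors $c$. If $e(x)=0$, then $L(x)=\R^D$. We regard a crease as coming with its equations.

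Call $x\in X$ \emph{critical} if it is a local minimum of $F$ on $X\cap L(x)$. Every local minimum of $F$ on $X$ is critical, and we will count all critical points.

\paragraph{Local structure.}
Fix $x\in X$, and let $L=L(x)$ and $Y=X\cap L$. Every $w\in Y$ has $e(w)\ge e(x)$ and $L(w)\subseteq L$. The set
\[
Z\ :=\ \{w\in Y:\ e(w)>e(x)\}
\]
is closed, being the intersection of $Y$ with finitely many faces of the polyhedra. A \emph{sector} of $L$ at $w\in Y$ is the convex subset of $\Gamma$ defined by
\begin{itemize}
\item the crease equations of $L$;
\item $\ell\le0$ for all $\ell\in A_c(w)$, for each crease color $c$ of $L$; and
\item $\ell\ge0$ for one chosen $\ell\in A_c(w)$, for each other color $c$ that is tight at $w$.
\end{itemize}
A sector is the intersection of $\Gamma$ with a cone with apex $w$. Three facts are immediate from the definition.
\begin{enumerate}
\item[(S1)] In a small ball around $w$, the set $Y$ coincides with the union of the sectors at $w$.
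\item[(S2)] If $w\notin Z$, there is only one sector, so $Y$ is convex near $w$.
\item[(S3)] In a small ball around $w$, every sector contains $X\cap L(w)$.
\end{enumerate}
Also, a given point $w$ admits only $O(1)$ pairs $(L,S)$ of a crease and a sector at $w$, since both are specified by the at most $D$ functions in the sets $A_c(w)$.

\paragraph{Growing a sublevel set.}
The next lemma is the heart of the paper. It uses the Tietze--Nakajima theorem~\cite{Tie28,Nak28}: a closed, connected, locally convex subset of $\R^D$ is convex.

\begin{lemma}\label{lem:grow}
Let $x$ be critical, $L=L(x)$, and $Y=X\cap L$. There exist $t\in(F(x),\infty]$, a point $y\in Y$, and a sector $S$ of $L$ at $y$ with the following properties, where $C$ is the component of $x$ in $Y\cap\{F<t\}$.
\begin{enumerate}
\item[\rm(a)] $C$ is convex, all its points have excess $e(x)$, and $x$ is the unique minimum of $F$ on $C$.
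\item[\rm(b)] $x\in S$, and all points of $S\cap\{F<t\}$ sufficiently close to $y$ belong to $C$.
\item[\rm(c)] Either {\rm(i)} $t=F(y)$ and $y$ is critical with $e(y)>e(x)$, or {\rm(ii)} $t=\infty$ and $y$ is the lexicographically largest point of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\ge F(x)$, let $Y_s=Y\cap\{F\le s\}$, and let $C_s$ be the component of $x$ in this compact set. Call $s$ \emph{good} if $C_s\cap Z=\emptyset$. The value $F(x)$ is good: by (S2) and~(\ref{eqn:quasi}), $x$ is a strict local minimum on $Y$, so $C_{F(x)}=\{x\}$.

Suppose that $s$ is good. By (S2), $Y_s$ is convex near each point of $C_s$. Hence $C_s$ is open in $Y_s$ and locally convex, and so it is convex by the Tietze--Nakajima theorem. Take a bounded open set $O\supseteq C_s$ whose closure avoids $Z$ and $Y_s\setminus C_s$. On the compact set $Y\cap\partial O$ we have $F>s$. Therefore $C_{s'}\subseteq O$ for all $s'$ slightly larger than $s$, and these $s'$ are good too. It follows that the good values form an interval $[F(x),t)$, possibly with $t=\infty$.

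By (S1), $Y\cap\{F<t\}$ is locally path connected, and any path in it lies in some $Y_s$ with $s<t$. Thus $C=\bigcup_{s<t}C_s$. This is a nested union of convex sets avoiding $Z$, which proves~(a).

If $t=\infty$, then $C$ is a component of $Y$ and is compact. Take $y$ as in~(ii), and let $S$ be the unique sector at $y$. Near $y$ the convex set $C$ coincides with $S$, so $C\subseteq S$ and (b) holds.

Now let $t<\infty$. We claim that the closure $\overline C$ meets $Z$. Suppose not. Then each $w\in\overline C$ has a neighborhood $B$ such that $B\cap Y$ is convex, and $B$ contains a point $w_0\in C$. For any $w'\in B\cap Y_t$ other than $w_0$, the half-open segment $[w_0,w')$ lies in $Y\cap\{F<t\}$ by~(\ref{eqn:quasi}), and therefore in $C$. So $w'\in\overline C$. This shows that $\overline C$ is open and closed in $Y_t$. Hence $C_t=\overline C$ and $t$ is good, a contradiction.

Choose $y\in\overline C\cap Z$. Then $F(y)=t$, because $C$ is closed in $\{F<t\}$ and avoids $Z$. The segment $(y,x]$ lies in $\overline C\cap\{F<t\}=C$. By (S1), some sector $S$ at $y$ contains an initial part of this segment, and hence contains $x$. For a small ball $B$ around $y$, the convex set $S\cap B\cap\{F<t\}$ lies in $Y$ and meets $C$, so it is contained in $C$. This proves~(b).

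Finally, $X\cap L(y)\cap B$ is contained in $S$ by (S3), and it is contained in $Z$, which avoids $C$. By~(b), it has no point with $F<t=F(y)$. Thus $y$ is critical.
\end{proof}

We call $(y,L,S,t)$ a \emph{seed} for $x$, of type (i) or (ii). By (b) a seed determines $C$, and by (a) it then determines $x$. Each point $y$ occurs in only $O(1)$ seeds.

\paragraph{Two ways to count.}
Let $M_e$ be the number of critical points of excess $e$. The first bound is useful for large $e$.

\begin{lemma}\label{lem:ubt}
A critical point of excess $e$ minimizes $F$ over the affine hull of a face of $\Gamma\cap\bigcap_{c\in T}\overline K_c$, for some set $T$ of at most $D-e$ colors. In particular, $M_e=O(n^{D-e}m^\rho)$.
\end{lemma}
\begin{proof}
Let $T$ be the set of colors tight at the critical point $x$, and take the face containing $x$ in its relative interior. Near $x$, its affine hull lies in $X\cap L(x)$. So $x$ is a local, and hence the unique, minimum on that flat. The polytope has $O(m)$ facets and thus $O(m^\rho)$ faces~\cite{McM70}.
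\end{proof}

The second is the usual extreme-vertex argument for counting holes, applied within a crease.

\begin{lemma}\label{lem:holes}
For each $e$, the points $y$ of all type-{\rm(ii)} seeds of critical points of excess $e$ belong to a set of $O(n^{D-e}m^{2e})$ candidates. Each candidate can be computed in $O(m)$ time.
\end{lemma}
\begin{proof}
Let $(y,L,S,\infty)$ be such a seed, and let $L$ have $k$ crease colors. Then $k\le e$, and there are $k+e$ crease equations. Let $g$ be the flat defined by these equations and by the facets of $\Gamma$ through $y$. Let $T$ be the set of the other colors tight at $y$. Each $c\in T$ has $A_c(y)=\{\ell_c\}$ for a single function $\ell_c$, and $|T|\le D-k-e$ by general position.

Near $y$, the set $C\cap g$ coincides with the cone $\{w\in g:\ell_c(w)\ge0\mbox{ for all }c\in T\}$. So $y$ is the lexicographically largest point of this cone. Reflecting through $y$, it is the lexicographically smallest point of $\{w\in g:\ell_c(w)\le0\mbox{ for all }c\in T\}$. Consequently, it is the lexicographically smallest point of the subset $g\cap\bigcap_{c\in T}\overline K_c$, which contains $y$.

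Thus $y$ is determined by $g$ and $T$, \emph{without specifying the functions $\ell_c$}. There are $O(n^km^{k+e}\cdot n^{D-k-e})=O(n^{D-e}m^{2e})$ choices for $(g,T)$. For each, $y$ is found by linear programming with $O(m)$ constraints~\cite{Meg84}.
\end{proof}

\paragraph{Putting it together.}
Lemmas~\ref{lem:grow} and~\ref{lem:holes} give
\begin{equation}\label{eqn:rec}
M_e\ =\ O\Big(n^{D-e}m^{2e}+\sum_{e'>e}M_{e'}\Big).
\end{equation}
Let $e_0=\up{\rho/2}$. We apply Lemma~\ref{lem:ubt} for $e\ge e_0$, and then (\ref{eqn:rec}) for $e=e_0-1,\ldots,0$. The total is
\[
O\Big(n^{D-e_0}m^\rho+\sum_{e=0}^{e_0-1}n^{D-e}m^{2e}\Big)\ =\ O(n^D+\Phi).
\]
The term $n^D$ accounts for type-(ii) seeds with $e=0$, whose sets $C$ are components of $X$. If $X$ is connected, there is at most one such set. We have proved:

\begin{theorem}\label{thm:poly}
In Problem~\ref{prob:poly}, for polyhedra in general position, any continuous strictly quasiconvex function has $O(n^D+\Phi)$ local minima on $X$. If $X$ is connected, it has $O(\Phi)$.
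\end{theorem}

\begin{corollary}\label{cor:minima}
The objective function of Problem~\ref{prob:haus} or~\ref{prob:color} has $O(\Phi_{\up{d/2}}(n,m))$ local minima. No general position assumption is needed.
\end{corollary}
\begin{proof}
The function $f$ is the minimum of finitely many strictly convex functions $\max_c\|v-q_c\|^2$, one for each choice of points $q_c\in Q_c$. So its local minima are strict, are finite in number, and lie in the convex hull of $\bigcup_cQ_c$. Choose the box $\Gamma$ so that its projection to $\R^d$ contains this hull in its interior, and so that over this projection the graph of $z=\|v\|^2-f(v)$ stays strictly between the top and bottom of $\Gamma$. Then $X$ is the part of $\Gamma$ on or below the graph. It is connected, and the local minima of $f$ give local minima of $F$ on $X$. A sufficiently small perturbation of the functions $\ell_q$ achieves general position, keeps $X$ connected, and leaves a local minimum near each strict local minimum. Apply Theorem~\ref{thm:poly}.
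\end{proof}

We also obtain a version of the Katona--Kovalev bound inside an arbitrary convex body.

\begin{corollary}\label{cor:body}
If $n$ open convex polyhedra with at most $m$ facets each are removed from a compact convex set $B\subset\R^D$, the remainder has $O(n^D+\Phi)$ components.
\end{corollary}
\begin{proof}
The remainder is a finite union of compact convex sets. Enlarge $B$ to a strictly convex body, and shrink the polyhedra into general position. By compactness, no components merge if the changes are small enough. Let $\Gamma$ contain the new body in its interior, and let $F$ be the gauge function of the body about an interior point. Then $F$ satisfies~(\ref{eqn:quasi}), and each component contains a local minimum of $F$ on $X$.
\end{proof}

\section{Algorithm}\label{sec:alg}

We now solve Problem~\ref{prob:color} for $d\ge3$, with $F$ as in~(\ref{eqn:lift}) and $\Gamma$ as in Corollary~\ref{cor:minima}. The optimum is continuous in the coefficients of the $\ell_q$, so we may impose general position by symbolic perturbation~\cite{EM90}. The plan is to run the charging argument backwards. The main task is to recover a critical point from its seed, without constructing the set $C$.

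\paragraph{Preprocessing.}
We use three known tools in $\R^D$.
\begin{enumerate}
\item[(T1)] \emph{Point location}~\cite{Cla87}. For $s$ hyperplanes, we can build in $O(s^{D+1})$ expected time a search structure that locates a point in their arrangement by $O(\log s)$ tests against hyperplanes.
\item[(T2)] \emph{Multidimensional search}~\cite{Meg84}. The position of an unknown point relative to $k$ given hyperplanes can be determined in $O(k)$ time with $O(\log k)$ \emph{side queries}. A side query asks for its position relative to one hyperplane of our choice.
\item[(T3)] \emph{Linear optimization queries}~\cite{Mat93}. A polyhedron with $m$ facets can be preprocessed in $O(m^{\rho+1})$ time, so that a linear function can be optimized over its intersection with $O(1)$ further halfspaces in $\OO(1)$ time.
\end{enumerate}
Build (T3) for each $\overline K_c$. Split each $\HH_c$ into groups of at most $s=\min\{m,n\}$ functions, giving $O(m+n)$ groups in all, and build (T1) for each group. Since $\rho\ge2$, we have $s^{D+1}\le\Phi$. So the preprocessing takes $O((m+n)\Phi)$ expected time. Afterwards, each of the following takes $\OO(m+n)$ time.
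\begin{itemize}
\item Given $w$, decide whether $w\in X$, and find its tight colors and the sets $A_c(w)$. This is point location in each group.
\item Given a segment, find the first point at which it enters any $K_c$. For each color, (T3) yields the intersection of the segment with $\overline K_c$. The segment meets $K_c$ iff the midpoint of this intersection lies in $K_c$.
\item \textsc{Locate}: using $\OO(1)$ side queries, locate an unknown point in the arrangements of all groups. Run the $O(m+n)$ searches in lockstep, and resolve the tests of each round by (T2).
\end{itemize}
\textsc{Locate} sees the point only through the answers to its queries. Hence any two points that agree with all the answers give the same sign to every $\ell\in\bigcup_c\HH_c$.

\paragraph{Separation.}
Fix a seed $(y,L,S,t)$ for a critical point $x$, and let $C$ be as in Lemma~\ref{lem:grow}.

\begin{lemma}\label{lem:sep}
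Given $w\in S$ with $F(w)<t$, in $\OO(m+n)$ time we can either certify that $w\in C$, or find $\ell\in\bigcup_c\HH_c$ with $\ell(w)<0$ and $\ell\ge0$ on $C$.
\end{lemma}
\begin{proof}
If $w=y$, the seed has type (ii) and $w\in C$. Otherwise the segment $(y,w]$ lies in $S\cap\{F<t\}$, and it starts inside $C$ by Lemma~\ref{lem:grow}(b). Since $C$ is convex and closed in $\{F<t\}$, the part of the segment in $C$ is $(y,b]$ for some $b$.

Suppose that $b\ne w$. Near $b$, the set $C$ coincides with the unique sector at $b$. As $e(b)=e(x)$, this sector is defined by $\Gamma$, the crease equations of $L$, and one inequality $\ell_c\ge0$ for each other tight color $c$, where $A_c(b)=\{\ell_c\}$. The segment stays in $\Gamma$ and satisfies the crease equations. So it leaves $C$ by making some $\ell_c$ negative, thereby entering $K_c$. By convexity, $\ell_c\ge0$ on all of $C$.

It therefore suffices to find the first point where the segment enters any $K_c$, and to return the function through which it enters. If there is no such point, then $w\in C$.
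\end{proof}

\paragraph{Descending from a seed.}
Repeatedly adding violated constraints could take many rounds. To bound the number of rounds, we use a form of multidimensional parametric search, in the spirit of~\cite{Meg84,Mat93}.

\begin{lemma}\label{lem:descend}
Given a seed for $x$, we can compute $x$ in $\OO(m+n)$ time.
\end{lemma}
\begin{proof}
We maintain a growing set $\VV$ of halfspaces returned by Lemma~\ref{lem:sep}. For a flat $g$, let $\opt(g)$ be the minimum of $F$ over $g\cap S\cap\bigcap\VV$, provided that this set contains a point with $F<t$. Otherwise $\opt(g)$ is undefined. Call $g$ \emph{settled} if $\opt(g)$ is undefined or lies in $C$. All halfspaces of $\VV$ contain $C$, so a settled flat remains settled, with the same optimum. Since $x\in C\cap S$, once $\R^D$ is settled we have $\opt(\R^D)=x$.

Say that a hyperplane $h$ \emph{cuts} $g$ if $\emptyset\ne g\cap h\ne g$. We need two observations about such an $h$, valid from the moment that $g\cap h$ is settled.
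\begin{enumerate}
\item If $\opt(g)$ ever lies on $h$, then it equals $\opt(g\cap h)$, and so $g$ is settled.
\item As $\VV$ grows, $\opt(g)$ cannot move from one open side of $h$ to the other. Indeed, suppose that it moves from $a$ to $a'$ across $h$, and let $w$ be the point where the segment $aa'$ meets $h$. Then $F(a)\le F(a')$, so $F(w)<F(a')<t$. The point $w$ satisfies the earlier constraints. Hence $b=\opt(g\cap h)$ is defined, lies in $C$, and has $F(b)\le F(w)<F(a')$. But $b$ satisfies the later constraints too, contradicting the optimality of $a'$.
\end{enumerate}

To settle $g$, stop at once if $\opt(g)$ is undefined. Otherwise run \textsc{Locate} on the point $\opt(g)$, as follows. A query hyperplane that does not cut $g$ has the same answer for all points of $g$. For a query $h$ that cuts $g$, first settle $g\cap h$ recursively. If $\opt(g)$ is now undefined, or lies on one of the cutting hyperplanes queried so far, then $g$ is settled and we stop. If not, answer with the side of $h$ containing $\opt(g)$. By the second observation, the current point $\opt(g)$ always agrees with all answers given.

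If \textsc{Locate} finishes, apply Lemma~\ref{lem:sep} to $a=\opt(g)$. If $a\in C$, we are done. Otherwise add the returned halfspace $\{\ell\ge0\}$ to $\VV$. The new optimum, if defined, differs from $a$ in the sign of $\ell$, so it must disagree with some answer. By the second observation it lies on a queried hyperplane that cuts $g$. By the first, $g$ is settled.

The recursion has depth at most $D$ and branching $\OO(1)$. Thus there are $\OO(1)$ calls, $|\VV|=\OO(1)$, and each $\opt(g)$ can be computed by brute force in $\OO(1)$ time. Each call takes $\OO(m+n)$ time.
\end{proof}

\paragraph{Putting it together.}
We maintain a list $\Lambda$ of points, admitting a point only after checking that it lies in $X$. Initially, $\Lambda$ receives:
\begin{itemize}
\item for every set $T$ of at most $D-e_0$ colors and every face of $\Gamma\cap\bigcap_{c\in T}\overline K_c$, the minimum of $F$ over the affine hull of the face, when it exists (the faces are listed in $O(m^\rho)$ time per set~\cite{Cha93});
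\item the candidates of Lemma~\ref{lem:holes} for $1\le e<e_0$; and
\item the lexicographically largest point of $X$, which serves for $e=0$ because $X$ is connected.
\end{itemize}
The last point is found by evaluating the boundary graph of $X$ over one corner of the projection of $\Gamma$. At this stage $|\Lambda|=O(\Phi)$, and by Lemma~\ref{lem:ubt}, $\Lambda$ contains all critical points of excess at least $e_0$.

We then perform $e_0$ rounds. In each round, for every $y$ in the list at the start of the round, we try all $O(1)$ tuples $(y,L,S,t)$ with $t\in\{F(y),\infty\}$. On each we run the procedure of Lemma~\ref{lem:descend}, and offer its output to $\Lambda$. A tuple need not be a seed, so we abort any run that fails or exceeds the time bound of the lemma.

By Lemma~\ref{lem:grow} and induction, after round $i$ the list contains all critical points of excess at least $e_0-i$. It grows by only a constant factor per round. At the end it contains the global minimum, and since $\Lambda\subseteq X$, we can return the point of $\Lambda$ with the smallest value of $F$.

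\begin{theorem}\label{thm:alg}
For every constant $d\ge3$, Problems~\ref{prob:haus} and~\ref{prob:color} can be solved in $\OO((m+n)\,\Phi_{\up{d/2}}(n,m))$ expected time. In particular, the minimum directed or undirected Euclidean Hausdorff distance under translation between two sets of $n$ points can be computed in $\OO(n^{\down{5(d+1)/4}+1})$ expected time.
\end{theorem}

\section{Combinatorial Lower Bound}\label{sec:lower}

In this section, we realize the terms of $\Phi$ one at a time. Fix $j$ with $2\le j\le d/2$. We construct $O(1)$ \emph{shapes}, each a union of $O(m)$ unit balls, and $O(n)$ translates of them, whose intersection has at least $n^{d+1-\up{j/2}}m^j$ components.

This suffices, by the device that Chan~\cite{Chan23} uses for cubes. Choose far-apart vectors $u_1,u_2,\ldots$, one per shape. Put into $Q$ the ball centers of the $i$-th shape, shifted by $u_i$. For each translate of that shape by a vector $\tau$, put $u_i-\tau$ into $P$. Then, in a large ball around the origin, $\{v:\hhh_2(P+v,Q)\le1\}$ coincides with the intersection of the translates.

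The construction has $m^j$ small windows. In each window, thin gaps cut $d-j+1$ coordinates into $n$ pieces each. The remaining $j-1$ coordinates contribute $n^{\down{j/2}}$ pieces, by means of staircases.

\paragraph{From balls to paraboloids.}
Let $k=d-2j+1\ge1$. For a small $\delta>0$, write
\[
v=(\delta\xi,\ \delta y,\ \delta^2\eta),\qquad \xi\in\R^j,\ \ y\in\R^k,\ \ \eta\in\R^{j-1}.
\]
Let $\nu_1,\ldots,\nu_j$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{j-1}$, and define
\[
\zeta_i\ :=\ \|\xi\|^2-j\xi_i^2-2\nu_i\cdot\eta\qquad(i=1,\ldots,j).
\]
Then $\sum_i\zeta_i=0$, and $(\xi,y,\zeta)$, subject to this equation, is a global coordinate system. An ordinary translation of the $y$- and $\eta$-coordinates of $v$ fixes $\xi$. It can shift $y$ by any vector, and $\zeta$ by any vector with sum zero. We use only such translations.

For $t,b\in\R$ and $a\in\R^k$, let $B_i(t,a,b)$ be the unit ball with center
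\[
o=\big(\delta jt\,\ee_i,\ \ \delta a,\ \ (1-\delta^2b'/2)\,\nu_i\big),\qquad b'=b+(j^2-j)t^2,
\]
where $\ee_i$ is the $i$-th unit vector. Expanding gives
\begin{equation}\label{eqn:parab}
\frac{\|v-o\|^2-1}{\delta^2}\ =\ \zeta_i+j(\xi_i-t)^2+\|y-a\|^2-b\ +\ O(\delta^2),
\end{equation}
uniformly on compact sets. We will need only finitely many strict inequalities on compact sets. So we drop the error term, and choose $\delta$ last.

\paragraph{Cells.}
Let $\eps>0$ be sufficiently small in terms of $n$, $m$, and $d$. Put $\sigma=\eps^{3/2}$ and $\theta=\sigma/(4j)$. A \emph{window} is a vector $(t_1,\ldots,t_j)\in\{1,\ldots,m\}^j$. Relative to it, write $\xi_i'=\xi_i-t_i$, and consider the $j+k$ independent forms
\[
\lambda\ \in\ \{\,y_1,\ldots,y_k,\ \ \xi_1'+y_1,\ldots,\xi_j'+y_1\,\}.
\]
Choose $a_\lambda\in\{1,\ldots,n\}$ for each form. For each odd $i<j$, choose $a_i\in\{1,\ldots,n\}$, and set $\zeta_i^*=a_i\sigma$ and $\zeta_{i+1}^*=-a_i\sigma$. If $j$ is odd, set $\zeta_j^*=0$. These choices define the compact \emph{cell}
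\[
(a_\lambda-1)\eps\le\lambda\le a_\lambda\eps\ \ \mbox{for all $\lambda$},\qquad\quad \zeta_i\le\zeta_i^*+2\theta\ \ \mbox{for all $i$}.
\]
Its \emph{center} is the point with $\lambda=(a_\lambda-\frac12)\eps$ for all $\lambda$, and $\zeta=\zeta^*$. Since the $\zeta_i$ sum to zero, throughout the cell we have
\begin{equation}\label{eqn:zeta}
\zeta_i\ \ge\ \zeta_i^*-2(j-1)\theta\ >\ \zeta_i^*-\sigma/2 .
\end{equation}
The cells have disjoint interiors, and their number is $m^jn^{j+k+\down{j/2}}=n^{d+1-\up{j/2}}m^j$. As $\eps\to0$, on every cell we have $\|\xi'\|^2+\|y\|^2=o(\sigma)$ and $\|\zeta\|=o(\eps)$.

We will arrange that the center of each cell lies strictly inside every translate, while each boundary point of the cell lies strictly outside some translate. Each cell then contains its own component. All shapes below have $O(1)$ balls for each $t\in\{1,\ldots,m\}$. On a cell, a ball $B_i$ belonging to $t\ne t_i$ makes~(\ref{eqn:parab}) larger than~$1$, so only the balls belonging to $t=t_i$ matter.

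\paragraph{Gaps.}
For the form $\lambda=y_l$, take the shape consisting of the balls
\[
B_1\big(t,\ \pm\tfrac14\ee_l,\ \tfrac1{16}-\tfrac\eps8\big),
\]
and translate it in $y$ by $a\eps\,\ee_l$, for $a=0,\ldots,n$. For the form $\lambda=\xi_i'+y_1$, take the balls
\[
B_i\big(t\pm\tfrac1{4j},\ \pm\tfrac14\ee_1,\ \tfrac1{16j}+\tfrac1{16}-\tfrac\eps8\big)
\]
with matching signs, and translate in $y$ by $a\eps\,\ee_1$, for $a=0,\ldots,n$. In both cases, on a cell, the two relevant balls of the $a$-th translate give~(\ref{eqn:parab}) the values
\[
\mp\tfrac12(\lambda-a\eps)+\tfrac\eps8+o(\eps).
\]
So this translate contains the points with $|\lambda-a\eps|\ge\eps/2$ in its interior, and misses the points with $\lambda=a\eps$. It covers all centers, and together these translates exclude all faces of cells of the form $\lambda=a\eps$.

\paragraph{Staircases.}
For each odd $i<j$, take the shape consisting of the balls $B_i(t,0,\theta)$ and $B_{i+1}(t,0,\theta-\sigma)$. For $a=0,\ldots,n$, translate it so as to shift $(\zeta_i,\zeta_{i+1})$ by $(a\sigma,-a\sigma)$. On a cell, up to errors of $o(\sigma)$, the $a$-th translate is the region
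\[
\zeta_i\le a\sigma+\theta\qquad\mbox{or}\qquad\zeta_{i+1}\le-(a+1)\sigma+\theta .
\]
A center satisfies the first inequality if $a\ge a_i$, and the second if $a<a_i$, with slack at least $\theta$. By~(\ref{eqn:zeta}), on the face $\zeta_i=\zeta_i^*+2\theta$ both inequalities fail for $a=a_i$. On the face $\zeta_{i+1}=\zeta_{i+1}^*+2\theta$ both fail for $a=a_i-1$. They fail by at least $\theta$.

If $j$ is odd, add one untranslated shape with the balls $B_j(t,0,\theta)$. It covers all centers and excludes the face $\zeta_j=2\theta$. All faces are now accounted for.

\paragraph{Putting it together.}
The minimum of $\hhh_2(P+v,Q)$ over a cell is attained in its interior, so each cell also contains a local minimum. The term $j=1$ of $\Phi$ is dominated by the term $j=2$. Taking the best $j$ gives:

\begin{theorem}\label{thm:lower}
For every constant $d\ge4$ and all $n,m$, there are sets $P,Q\subset\R^d$ of $O(n)$ and $O(m)$ points such that $\{v:\hhh_2(P+v,Q)\le1\}$ has $\Omega(\Phi_{\down{d/2}}(n,m))$ components, each containing a local minimum.

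Hence the maximum number of local minima is $\Theta(\Phi_{d/2}(n,m))$ for even $d\ge4$. For $m=n$, it is $\Theta(n^{\down{5(d+1)/4}})$ for every $d\ge4$ with $d\not\equiv3\pmod4$.
\end{theorem}

We needed $k\ge1$ only to move the gaps in $\xi_i$ by translations. In Problem~\ref{prob:color} the colors need not be translates of one another. So for $d=2j-1\ge3$ we may omit $y$, use the forms $\lambda=\xi_i'$, and let the $a$-th gap color consist of the balls $B_i$ with parameters $t+a\eps\pm\frac1{4j}$ and $b=\frac1{16j}-\frac\eps8$. The calculation is unchanged. This supplies the missing term $j=\up{d/2}$.

\begin{corollary}
For Problem~\ref{prob:color}, the bound of Corollary~\ref{cor:minima} is tight for every $d\ge3$. So is the $O(\Phi)$ bound of Theorem~\ref{thm:poly}.
\end{corollary}

\section{Final Remarks}

We have reduced the leading term in the exponent for Euclidean Hausdorff matching under translation from $3d/2$ to $5d/4$, and shown that $5d/4$ is the right leading term for the number of local minima. Several questions remain.

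Our running time exceeds the bound on the number of local minima by a factor of about $m+n$, which is spent in testing each candidate against all colors. For this reason we obtain no improvement in running time for $d\le4$.

When $m=n$ and $d\equiv3\pmod4$, a gap of one in the exponent remains for Problem~\ref{prob:haus}. Our upper bound does not use the fact that the colors are translates, and it is tight without that fact. The case $d=3$ is the most interesting: arbitrary color classes can produce $\Theta(n^5)$ local minima, but we do not know whether translates can.

Finally, the minimum might be computable without visiting all local minima, as happens in $L_\infty$~\cite{Chan23}. Whether the Euclidean problem can be solved in $n^{d+o(d)}$ time is open.

\end{document}
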